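\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\LT}{\gamma_t^L}
\newcommand{\side}{\operatorname{side}}

\title{Critical vertices of locating-total dominating sets\\ and of identifying codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\renewcommand{\abstractname}{R\'esum\'e}
\begin{abstract}
\noindent\textit{Un ensemble $S$ de sommets d'un graphe est localisateur totalement dominant si tout sommet a un voisin dans $S$ et si les sommets hors de $S$ ont des voisinages distincts dans $S$. En 2016, F.~Foucaud et M.A.~Henning ont conjectur\'e que tout graphe d'ordre $n$, sans jumeaux ni sommets isol\'es, admet un tel ensemble de cardinal au plus $2n/3$. Nous d\'emontrons cette conjecture et nous d\'eterminons les cas d'\'egalit\'e. Nous montrons aussi que, dans un graphe sans sommets isol\'es et de degr\'e maximum $\Delta$, tout code identifiant minimal a au plus $n-n/(\Delta+2)$ sommets.}
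\end{abstract}

\renewcommand{\abstractname}{Abstract}
\begin{abstract}
\noindent\textit{A set $S$ of vertices of a graph is locating-total dominating if every vertex has a neighbour in $S$ and the vertices outside $S$ have distinct neighbourhoods in $S$. In 2016, F.~Foucaud and M.A.~Henning conjectured that every twin-free graph of order $n$ without isolated vertices has such a set of size at most $2n/3$. We prove this conjecture, and we show that the connected graphs attaining the bound are the cycle of order $6$ and the $2$-coronas. With the same tool, a forest labelled by critical vertices, we show that a minimal identifying code of a graph with maximum degree $\Delta$ and without isolated vertices has at most $n-n/(\Delta+2)$ vertices.} This bound is attained for every even $\Delta$, and it gives the asymptotic form of a conjecture of F.~Foucaud, R.~Klasing, A.~Kosowski and A.~Raspaud.
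\end{abstract}

\noindent{\bf Keywords:} twins, critical vertex, locating-total dominating set, identifying code, separation forest.

\section{Introduction}

\subsection{Generalities}

Graphs are finite, simple and undirected. Let $G$ be a graph with vertex set $V$ and order $n$. We write $N(v)$ for the set of neighbours of $v$, and $N[v]=N(v)\cup\{v\}$. For $S\subseteq V$, the subgraph induced by $S$ is $G(S)$, and $S+v$, $S-v$ stand for $S\cup\{v\}$, $S\setminus\{v\}$. The \textit{trace} of $v$ on $S$ is $N(v)\cap S$. It is convenient to use a symbol $o\notin V$, with $N(o)=N[o]=\emptyset$.

A vertex $w\notin\{u,v\}$ \textit{separates} $u$ and $v$ if it is adjacent to exactly one of them. Two distinct vertices that no vertex separates are \textit{twins}, and a graph without twins is \textit{twin-free}. The cycle of order $6$ is denoted by $C_6$. The \textit{$2$-corona} of a graph $H$ is obtained by adding, for each vertex $h$ of $H$, two new vertices $h_1,h_2$ and the edges $hh_1$, $h_1h_2$.

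\subsection{Locating-total dominating sets and identifying codes}

Given disjoint subsets $T$ and $X$ of $V$, we say that $T$ \textit{locates} $X$ if the vertices of $X$ have nonempty and pairwise distinct traces on $T$. A set $S$ is \textit{locating-total dominating} \cite{HHH}, or an \textit{LTD-set}, if it locates $V\setminus S$ and $G(S)$ has no isolated vertex. The least size of an LTD-set is $\LT(G)$.

If one only asks that every vertex have a neighbour in $S$, then $2n/3$ vertices suffice in a connected graph of order $n\geq3$ \cite{CDH}, and the extremal graphs are known \cite{BCV}. F.~Foucaud and M.A.~Henning proposed the same bound for LTD-sets.

\begin{conjecture}[\cite{FH}]\label{cj:ltd}
Every twin-free graph $G$ of order $n$ without isolated vertices satisfies $\LT(G)\leq 2n/3$.
\end{conjecture}

They proved it for graphs without $4$-cycles \cite{FH} and for line graphs \cite{FHline}. It also holds for cobipartite, split, block and subcubic graphs \cite{CFHHW}. The best general bound was $3n/4$ \cite{FH}.

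A set $C\subseteq V$ is an \textit{identifying code} \cite{KCL} if the sets $N[v]\cap C$, where $v\in V$, are nonempty and pairwise distinct. It is \textit{minimal} if no proper subset is an identifying code.

\begin{conjecture}[\cite{FKKR}]\label{cj:id}
There is a constant $c$ with the following property. If a connected graph of order $n\geq2$ and maximum degree $\Delta$ has an identifying code, then it has one of size at most $n-n/\Delta+c$.
\end{conjecture}

This holds for triangle-free graphs \cite{CFHL}. For arbitrary graphs with $\Delta\geq3$, the best earlier bound we know of is $n-n/(103\Delta(\Delta+1)^2)$, due to F.~Foucaud and G.~Perarnau \cite{FP}.

\subsection{Critical vertices}

Our approach has a parallel in the study of \textit{indecomposable} graphs, in which every proper subset of $V$ with at least two elements contains two vertices separated from outside it. A vertex is critical there when its deletion destroys indecomposability. Y.~Boudabbous and P.~Ille \cite{BI} showed that deleting a critical vertex which is not isolated in the indecomposability graph has one of two effects: it creates twins, or it leaves a vertex related in the same way to all the others. H.~Belkhechine, I.~Boudabbous and M.B.~Elayech \cite{BBE} classified the graphs with one non-critical vertex by chaining these pairs of twins. Adjacency to a fixed vertex propagates along such a chain, so the shape of an auxiliary graph dictates the graph itself.

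Here we consider the deletion of a vertex from a set that distinguishes other vertices. The two effects reappear in Lemma~\ref{lem:two}, and the propagation in Lemma~\ref{lem:forest}. That the pairs form a forest is the argument behind a theorem of J.A.~Bondy \cite{Bo}. Pairs distinguished by a single vertex were studied for identifying codes in \cite{FGKNPV,FP}. Comparing one locating set with another built from its complement is a device found in \cite{BCFJM,FH}.

In this article, we prove Conjecture~\ref{cj:ltd} and characterize the graphs attaining its bound. We also prove the bound of Conjecture~\ref{cj:id} with $\Delta+2$ in place of $\Delta$, and with $c=0$. The proofs rely on none of the results recalled above.

\section{Bounds and extremal graphs}

\subsection{Separation forest}

Let $R$ and $C$ be finite sets, and let $\tau(u)$, $u\in R$, be pairwise distinct subsets of $C$. An element $b\in C$ is \textit{critical} if there are $u,v\in R$ such that $\tau(u)$ and $\tau(v)$ differ exactly in $b$. Suppose that every $b\in C$ is critical, and choose one such pair $e_b=\{u,v\}$ for each $b$. The graph on $R$ with edges $e_b$ is a \textit{separation forest}, and $b$ is the \textit{label} of $e_b$. We identify its trees with their vertex sets.

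\begin{lemma}\label{lem:forest}
A separation forest is acyclic and has $|R|-|C|$ trees. For $b\in C$, the set $\{u\in R: b\in\tau(u)\}$ consists of one of the two parts into which $e_b$ cuts its tree, together with some of the other trees.
\end{lemma}

\begin{proof}
The truth value of $b\in\tau(u)$ changes when $u$ crosses $e_b$, and it does not change across any other edge. Hence $e_b$ lies on no cycle, and the other assertions follow.
\end{proof}

\subsection{The two-thirds bound}

In this subsection and the next, $G$ is twin-free and has no isolated vertex.

\begin{definition}
A \emph{frame} is a partition $(X,T,Y)$ of $V$, with empty parts allowed, such that:
\begin{itemize}
\item[\rm(F1)] $S=T\cup Y$ is an LTD-set of minimum size;
\item[\rm(F2)] $T$ locates $X$, $|T|\leq|X|$, and every vertex of $T$ has a neighbour in $X$;
\item[\rm(F3)] no connected component of order $2$ of $G(S)$ is contained in $Y$.
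\end{itemize}
The frame is \emph{reduced} if no proper subset of $T$ locates $X$.
\end{definition}

\begin{lemma}\label{lem:exist}
The graph $G$ has a reduced frame.
\end{lemma}

\begin{proof}
Among the minimum LTD-sets, choose $S$ so that $G(S)$ has as few components as possible. Let $X=V\setminus S$, let $T$ be a minimal subset of $S$ locating $X$, and let $Y=S\setminus T$. Every vertex of $T$ is critical for the sets $N(u)\cap T$, $u\in X+o$. So it has a neighbour in $X$, and $|T|\leq|X|$ by Lemma~\ref{lem:forest}.

Suppose that $\{v,y\}\subseteq Y$ is a component of $G(S)$. As $v$ and $y$ are not twins, one of them, say $v$, has a neighbour $x\in X$. Put $S'=S-y+x$. Then $G(S')$ has no isolated vertex. Moreover, $T$ locates $X-x$, while $y$ has no neighbour in $T$ and is adjacent to $v$. Thus $S'$ is a minimum LTD-set. Since $x$ joins $v$ to a vertex of $T$, the graph $G(S')$ has fewer components than $G(S)$, a contradiction.
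\end{proof}

Fix a frame. A vertex $y\in Y$ is a \textit{support} if it is the only neighbour in $S$ of some vertex of $S$. We then choose such a vertex and denote it by $\ell(y)$. The other vertices of $Y$ are \textit{copies}. Thus $G(S-z)$ has no isolated vertex when $z$ is a copy.

\begin{lemma}\label{lem:two}
In every frame, the following assertions hold.
\begin{itemize}
\item If $z$ is a copy, exactly one $x\in X$ has the same trace as $z$ on $S-z$.
\item If $y$ is a support, then $\ell(y)\in T$.
\end{itemize}
In particular, every vertex of $Y$ has a neighbour in $T$.
\end{lemma}

\begin{proof}
Let $z$ be a copy. The set $S-z$ locates $X$, contains a neighbour of $z$, and induces no isolated vertex. It is not an LTD-set, so some $x\in X$ has the same trace on it as $z$. This vertex is unique because $T$ locates $X$. It follows that every copy has a neighbour in $T$.

Let $y$ be a support, and suppose that $\ell(y)\in Y$. Having no neighbour in $T$, the vertex $\ell(y)$ is a support. Its only neighbour in $S$ is $y$, so $\{y,\ell(y)\}$ is a component of $G(S)$. This contradicts (F3).
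\end{proof}

The vertex $x$ of the first assertion is the \textit{original} of $z$. For an original $x$, the \textit{class} $\Gamma(x)$ consists of $x$ and its copies. We denote by $W(x)$ the set of vertices separating two members of $\Gamma(x)$.

\begin{lemma}\label{lem:sep}
Let $x$ be an original and $w\in W(x)$. Then $w$ separates $x$ from one of its copies, $w\in X$, and $w$ is not an original.
\end{lemma}

\begin{proof}
For distinct copies $z,z'$ of $x$, the pairs $xz'$, $zz'$ and $xz$ are all edges or all non-edges. Hence $w\notin\Gamma(x)$, and $w$ separates $x$ from some copy $z$ of $x$. By Lemma~\ref{lem:two}, $w\in X$.

Suppose that $w$ is the original of a copy $z'$, and put $S'=S-z-z'+w$. The vertices outside $S'$ have nonempty traces on $T$. These traces are distinct, except for those of $x$ and $z$, which $w$ separates. Every vertex of $S-z-z'$ has a neighbour in $S-z$, and if this neighbour is $z'$, it is also adjacent to $w$. Finally, $w$ has a neighbour in $T$. So $S'$ is an LTD-set smaller than $S$, a contradiction.
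\end{proof}

\begin{proposition}\label{prop:bound}
For every frame, $X\cup T$ is an LTD-set. Consequently, $\LT(G)\leq 2n/3$.
\end{proposition}

\begin{proof}
By (F2), $G(X\cup T)$ has no isolated vertex. By Lemma~\ref{lem:two}, every vertex of $Y$ has a neighbour in $T$, and a support $y$ is the only vertex of $Y$ adjacent to $\ell(y)\in T$. Copies of different originals have different traces on $T$. Two copies of the same original are separated by some vertex because $G$ is twin-free, and this vertex lies in $X$ by Lemma~\ref{lem:sep}. So $X\cup T$ locates $Y$. A frame exists by Lemma~\ref{lem:exist}, whence
\[
\LT(G)\leq |X|+|T|\leq 2|X|=2\bigl(n-\LT(G)\bigr).\qedhere
\]
\end{proof}

\subsection{The graphs $G$ such that $\LT(G)=2n/3$}

In the next two lemmas, we suppose that $n=3m$ and $\LT(G)=2m$. By the last inequalities, every frame then satisfies $|X|=|T|=|Y|=m$, and $X\cup T$ is a minimum LTD-set.

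\begin{lemma}\label{lem:private}
In every frame, each original $x$ is the only neighbour in $X$ of some vertex of $T$.
\end{lemma}

\begin{proof}
We check that $D=(X\cup T)-x$ locates $Y+x$. All vertices of $Y+x$ have a neighbour in $T$. For a support $y$, the vertex $\ell(y)$ is adjacent to no copy, hence not to $x$. Different classes have different traces on $T$. Two members of one class are separated by a vertex of $X-x$, by Lemma~\ref{lem:sep}.

Since $|D|<2m$, the graph $G(D)$ has an isolated vertex. By (F2), this vertex lies in $T$ and its only neighbour in $X$ is $x$.
\end{proof}

\begin{lemma}\label{lem:nocopy}
A reduced frame has no copy.
\end{lemma}

\begin{proof}
Consider a separation forest for the sets $N(u)\cap T$, $u\in X+o$. Since $|T|=|X|$, it is a tree, which we root at $o$. By Lemma~\ref{lem:forest}, the trace of $w\in X$ on $T$ is the set of labels on the path from $o$ to $w$. Let $t(w)$ be the last of these labels. Then $t$ is a bijection from $X$ onto $T$, and
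\begin{equation}\label{eq:tree}
t(w)\in N(w),\qquad T-t(w)\ \text{locates}\ X-w .
\end{equation}
Indeed, two traces that differ exactly in $t(w)$ belong to the ends of $e_{t(w)}$, and one of these ends is $w$.

Suppose that there is a copy. We establish three facts about each original $x$.

\medskip
\noindent(a) \textit{If $w\in W(x)$ and $y$ is a support, then $t(w)\neq\ell(y)$.}

Suppose that $t(w)=\ell(y)=v$, and let $z$ be a copy of $x$ that $w$ separates from $x$. The only neighbour of $v$ in $S$ is $y$, so $v$ has no neighbour in $T\cup\{x,z\}$. By \eqref{eq:tree}, the set $T-v+w$ locates $X-w+z$, and every vertex of $X-w+z$ has a neighbour in $T-v$.

If $y$ has no neighbour in $S-z-v$, then $S-z-y+w$ is an LTD-set. Indeed, it induces no isolated vertex because $vw$ is an edge. Also, $y$ is adjacent to $v$, and it is the only vertex outside this set with no neighbour in $T-v$.

Otherwise, $G(S-z-v)$ has no isolated vertex. If $w$ has a neighbour in $T-v$, then $S-z-v+w$ is an LTD-set. Indeed, $v$ is adjacent to $y$, and it is the only vertex outside this set with no neighbour in $T-v$.

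In the remaining case, let $u$ be the neighbour of $w$ in $\{x,z\}$, and consider $(S-z-v)+u$. The vertex $u$ has a neighbour in $T-v$. Outside this set, $v$ and $w$ have no neighbour in $T-v$, and the other vertices are located by $T-v$. Moreover, $v$ is adjacent to $y$, and $u$ is adjacent to $w$ but not to $v$. So this is again an LTD-set.

Each of the three sets has $2m-1$ elements, a contradiction.

\medskip
\noindent(b) \textit{We have $|W(x)|\geq|\Gamma(x)|-1$.}

Every two members of $\Gamma(x)$ are separated by a vertex of $W(x)$. This gives (b) when $|\Gamma(x)|\leq3$. When $|\Gamma(x)|\geq4$, it suffices to show that each $w\in W(x)$ has only one non-neighbour in $\Gamma(x)$, since at most one member of $\Gamma(x)$ is adjacent to all of $W(x)$.

Suppose that $w$ has two. Then $x$ has distinct copies $z,z',z''$ such that $w$ separates $z$ from $x$ and is not adjacent to $z'$. Put
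\[
X_1=X-w+z,\qquad T_1=T-t(w)+w,\qquad Y_1=Y-z+t(w).
\]
This partition satisfies (F1) and (F2), by \eqref{eq:tree} and because $z$ is a copy. A component of $G(T_1\cup Y_1)$ contained in $Y_1$ cannot contain $t(w)$, which is adjacent to $w$. It cannot lie in $Y$ either, since every vertex of $Y$ has a neighbour in $T$. So $(X_1,T_1,Y_1)$ is a frame.

Every neighbour of $z'$ in $T_1$ lies in $T$, and is therefore adjacent to $x$, $z$ and $z''$. As $z''\in Y_1$, Lemma~\ref{lem:two} shows that $z'$ is a copy in the new frame. Its original there has the same neighbours in $T_1$, and each of them is adjacent to both $x$ and $z$, which lie in $X_1$. This contradicts Lemma~\ref{lem:private}.

\medskip
\noindent(c) \textit{If $|\Gamma(x)|\geq3$, then $W(x)\cap W(x')=\emptyset$ for every original $x'\neq x$.}

Suppose that $w$ separates $x$ from its copy $z$, and $x'$ from its copy $z'$. Then $T+w$ locates the complement of $S'=S-z-z'+w$. Every vertex of $S'\setminus T$ has a neighbour in $T$. Every vertex of $T$ has a neighbour in $S-z'$, and if this neighbour is $z$, it is also adjacent to another copy of $x$. So $S'$ is an LTD-set smaller than $S$, a contradiction.

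\medskip
Let $P$, $Q$ and $Z$ be the sets of originals, supports and copies, and let $W$ be the union of the sets $W(x)$. For $x\in P$, the vertex $t(x)$ is adjacent to a copy, so it is not in $\ell(Q)$. Together with (a) and Lemma~\ref{lem:sep}, this shows that $t(P)$, $t(W)$ and $\ell(Q)$ are disjoint subsets of $T$. Hence $|P|+|W|+|Q|\leq m=|Q|+|Z|$, that is,
\[
|W|\leq\sum_{x\in P}\bigl(|\Gamma(x)|-2\bigr).
\]
If all classes have two elements, this fails because $W\neq\emptyset$. Otherwise it fails by (b) and (c), applied to the classes with at least three elements.
\end{proof}

\begin{proposition}\label{prop:equal}
The connected twin-free graphs $G$ of order $n\geq2$ such that $\LT(G)=2n/3$ are, up to isomorphism, $C_6$ and the $2$-coronas of the connected graphs of order at least $2$.
\end{proposition}

\begin{proof}
These graphs are twin-free. An LTD-set of $C_6$ contains at least two vertices of each colour class. An LTD-set of a $2$-corona contains each vertex $h_1$ and one of its two neighbours. So the bound of Proposition~\ref{prop:bound} is attained.

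Conversely, let $n=3m$ and $\LT(G)=2m$, and take a reduced frame $(X,T,Y)$. By Lemma~\ref{lem:nocopy}, $\ell$ is a bijection from $Y$ onto $T$. So $G(T)$ has no edge, and the edges between $T$ and $Y$ form a perfect matching. It follows that $(Y,T,X)$ is a reduced frame, and so the edges between $T$ and $X$ also form a perfect matching. Thus $V$ is partitioned into $m$ paths $a,t,a'$, not necessarily induced, whose middle vertices $t\in T$ have degree $2$ in $G$. If each path has an end of degree $1$, then $G$ is the $2$-corona of a connected graph, and $m\geq2$ because $G$ is twin-free.

Suppose that neither end of the path $a,t,a'$ has degree $1$. Since neither end is a twin of $t$, we can choose a neighbour $b$ of $a$ and a neighbour $c$ of $a'$ outside this path. Both are ends of other paths. Assume that they are not the two ends of one path. Then there is a set $R\supseteq\{a',b,c\}$ consisting of one end of each path. Put $D=(T-t)\cup R$. The graph $G(D)$ has no isolated vertex. Each vertex outside $D\cup\{a,t\}$ is the only neighbour outside $D$ of the middle vertex of its path. The trace of $t$ on $D$ is $\{a'\}$, while that of $a$ contains $b$. So $D$ is an LTD-set of size $2m-1$, a contradiction.

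Hence $b$ and $c$ are the two ends of one path for every choice, and in particular they are unique. The same argument applies to that path. Since $G$ is connected, it is therefore $C_6$, possibly with one or both of the chords $aa'$ and $bc$. If $aa'$ is an edge, then $\{a,a',b\}$ is an LTD-set of size $3$. The chord $bc$ is excluded in the same way, so $G$ is isomorphic to $C_6$.
\end{proof}

\subsection{Minimal identifying codes}

We now let $G$ be a graph with maximum degree $\Delta$ and without isolated vertices, and we let $C$ be a minimal identifying code of $G$. Every vertex of $C$ is critical for the sets $N[u]\cap C$, $u\in V+o$. We fix a separation forest. It has $s+1$ trees, where $s=n-|C|$.

A vertex $b\in C$ \textit{labels} the tree $\Theta$ containing $e_b$, and we put $\side(b)=N[b]\cap\Theta$. It \textit{covers} each tree contained in $N[b]$. Let $\mu(b)$ be the number of trees that $b$ covers, and call $b$ \textit{inner} if $\mu(b)=0$. A tree is \textit{covered} if some vertex of $C$ covers it, and \textit{bare} otherwise. The tree containing $o$ is bare. Since $b\in N[u]$ if and only if $u\in N[b]$, Lemma~\ref{lem:forest} yields the following.

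\begin{remark}\label{rem:prop}
Let $b\in C$. The set $\side(b)$ is one of the two parts into which $e_b$ cuts its tree, and $b$ covers every other tree that $N[b]$ meets. In particular, if $b$ lies in a bare tree, then it labels this tree. If $b$ is inner, then $N[b]=\side(b)$.
\end{remark}

We count the vertices of $C$ tree by tree, treating the two kinds of trees separately.

\subsubsection{The bare trees}

In each bare tree $\Theta$ we define a rooted subtree $\Sigma$. If $o\in\Theta$, we take $\Sigma=\Theta$, rooted at $o$. Otherwise, some vertex of $C$ labels $\Theta$, by Remark~\ref{rem:prop} and because the sets $N[u]\cap C$ are nonempty. Choose such a vertex $b^*$ with $\side(b^*)$ maximal for inclusion. We take $\Sigma=\Theta\setminus\side(b^*)$, rooted at the end of $e_{b^*}$ that it contains. The number of edges of $\Theta$ not in $\Sigma$ is then $|\side(b^*)|\leq\Delta+1$.

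In both cases, if $e_b$ is an edge of $\Sigma$, then $\side(b)$ is the part of $\Sigma$ below $e_b$. Indeed, the other part of $\Theta$ contains $o$ or strictly contains $\side(b^*)$. We call $b$ a \textit{bud} if it is inner and $e_b$ lies in one of the subtrees $\Sigma$.

\begin{lemma}\label{lem:bud}
There is an injection $b\mapsto a$ from the set of buds into $C$ with the following property. If $\Theta$ is the tree labelled by $b$, then $a$ labels $\Theta$, $a\notin\Theta$, and $\side(a)=\{u\}$ for a neighbour $u$ of $b$.
\end{lemma}

\begin{proof}
The set $N[b]$ is the part of $\Sigma$ below $e_b$, and it has at least two elements. So it contains a childless vertex $u$ together with the parent of $u$. Let $a\neq b$ be the label of the edge joining them. Then $\side(a)=\{u\}$. If $a\in\Theta$, then $a=u\in N[b]$, and so $b\in N[a]\cap\Theta=\{a\}$, which is false. Thus $a\notin\Theta$. As $a\in N[u]\setminus N[b]$, we have $u\neq b$.

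Suppose that distinct buds $b,b'$ give the same vertex $a$. The subtrees $N[b]$ and $N[b']$ both contain $u$, so they are nested, say $N[b]\subseteq N[b']$. Then $b$ and $b'$ are adjacent in $G$, and both lie in $N[b]$. Let $w$ be the label of an edge on the path of $\Sigma$ from $b$ to $b'$. The set $\side(w)$ is contained in $N[b]$ and contains exactly one of $b,b'$. Hence $w\in N[b]\cup N[b']\subseteq\Theta$. It follows that $w\in\side(w)\subseteq N[b]\cap N[b']$. So both $b$ and $b'$ belong to $\side(w)$, a contradiction.
\end{proof}

Let $A$ be the image of this injection. A vertex of $A$ does not label the tree containing it, and therefore covers it. We put $A_1=\{a\in A:\mu(a)=1\}$.

\subsubsection{The covered trees}

For a covered tree $\Theta$, let $L(\Theta)$ consist of the vertices of $C$ that cover $\Theta$ and of the inner vertices that label $\Theta$.

\begin{lemma}\label{lem:load}
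Every covered tree $\Theta$ satisfies $|L(\Theta)|+|A_1\cap\Theta|\leq\Delta+1$.
\end{lemma}

\begin{proof}
The vertices covering $\Theta$ lie in $N[v]$ for each $v\in\Theta$, and the inner vertices labelling $\Theta$ lie in $\Theta$. Therefore
\begin{equation}\label{eq:load}
L(\Theta)\subseteq N[a]\cap C\quad\text{whenever $a\in\Theta$ covers $\Theta$.}
\end{equation}
If no inner vertex labels $\Theta$, then $L(\Theta)\subseteq N[v]$ for any $v\in\Theta$. If an inner vertex $b$ does, then every vertex covering $\Theta$ lies in $N[b]\subseteq\Theta$, and \eqref{eq:load} applies. In both cases, $|L(\Theta)|\leq\Delta+1$.

Now let $a\in A_1\cap\Theta$, and let $b$ and $u$ be as in Lemma~\ref{lem:bud}. Then $N[a]=\Theta+u$, while $b$ and $u$ lie in a bare tree. If $u\notin C$, then $|N[a]\cap C|\leq\Delta$. If $u\in C$, then $u$ labels its own tree and covers $\Theta$, by Remark~\ref{rem:prop}. In this case $N[a]\subseteq N[u]-b$, and again $|N[a]\cap C|\leq\Delta$. So $|L(\Theta)|\leq\Delta$ by \eqref{eq:load}.

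It remains to show that $a$ is unique. Suppose that $a'\neq a$ lies in $A_1\cap\Theta$, with $N[a']=\Theta+u'$. Since $N[a]\cap C\neq N[a']\cap C$, we have $u\neq u'$ and, by symmetry, we may assume that $u\in C$. Then $u$ covers $\Theta$, so $u\in N[a']$, a contradiction.
\end{proof}

\begin{proposition}\label{prop:id}
We have $|C|\leq n-n/(\Delta+2)$.
\end{proposition}

\begin{proof}
Let $p$ and $q$ be the numbers of covered trees and of bare trees, so that $p+q=s+1$. At most $(\Delta+1)(q-1)+|A|$ inner vertices label a bare tree, since $|A|$ is the number of buds. Every other vertex of $C$ lies in at least one set $L(\Theta)$, and every vertex of $A\setminus A_1$ lies in at least two. Summing over the covered trees and using Lemma~\ref{lem:load}, we get
\[
|C|\leq(\Delta+1)(q-1)+|A_1|+\sum_{\Theta}|L(\Theta)|\leq(\Delta+1)(q-1+p)=(\Delta+1)s .
\]
Hence $n\leq(\Delta+2)s$.
\end{proof}

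The parameter $\LT$ is additive over connected components. Propositions~\ref{prop:bound}, \ref{prop:equal} and~\ref{prop:id} therefore combine into our main result.

\begin{theorem}
Let $G$ be a graph of order $n$ and maximum degree $\Delta$, without isolated vertices.
\begin{itemize}
\item If $G$ is twin-free, then $\LT(G)\leq 2n/3$. Equality holds if and only if each component of $G$ is $C_6$ or the $2$-corona of a connected graph of order at least $2$.
\item Every minimal identifying code of $G$ has at most $n-n/(\Delta+2)$ vertices.
\end{itemize}
\end{theorem}

The first assertion settles Conjecture~\ref{cj:ltd}. The second does not settle Conjecture~\ref{cj:id}, and replacing $\Delta+2$ by $\Delta$ would require both connectedness and the additive constant. To see this, take $k\geq2$ and the graph on $\{1,\dots,2k\}$ in which $i$ and $j$ are adjacent when $0<|i-j|<k$, considered in \cite{FGKNPV}. Its closed neighbourhoods are distinct, and $\Delta=2k-2$. The symmetric differences of $N[i]$ and $N[i+1]$ are the sets $\{2\},\dots,\{2k-1\}$ and $\{1,2k\}$, so an identifying code omits at most one of the $\Delta+2$ vertices. Thus every disjoint union of copies of this graph attains the bound $n-n/(\Delta+2)$.

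\end{document}
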